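# Sharp error bounds for the multi-modal Laplace approximation, and an optimal correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egéa, Gu, Rudolf and Sprungk bounded the Hellinger error of the Laplace mixture by $13\mu d^{3/2}/\sqrt n$ plus a tail term, where $\mu$ bounds the normalised third derivative. We determine the exact worst case as $n\to\infty$: it is $\frac12\mu\sqrt{d(d+2)(d+4)/n}$. Thus the unimodal rate $d/\sqrt n$ fails for two modes. Changing only the weights, with one random evaluation per mode, restores the rate $d/\sqrt n$. With $O(m)$ evaluations of the potential and its gradient per mode, we construct a mixture with error $O(d/\sqrt{nm})$, up to an exponentially small tail, for all $n\gtrsim d$. This rate is optimal for the mode weights when $m\lesssim d$, and randomness is necessary to attain it. Consequently, for $d\lesssim n\lesssim d^2$, sampling with two known modes has query complexity $\Theta(d^2/n)$.

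## 1. Setting and previous results

Let $\pi\propto e^{-V}$ on $\mathbb R^d$. Let $x_1,\dots,x_K$ be local minima of $V$ with $H_k=\nabla^2V(x_k)\succ0$. Put
$$S_kz=x_k+H_k^{-1/2}z,\qquad R_k(z)=V(S_kz)-V(x_k)-\tfrac12|z|^2 .$$
For $b\in\mathbb R^K$ define a probability vector and a mixture by
$$w^b_k\propto e^{-V(x_k)-b_k}(\det H_k)^{-1/2},\qquad \mathcal L^b=\sum_k w_k^b\,N(x_k,H_k^{-1}).$$
The Laplace mixture is $\mathcal L=\mathcal L^0$.

We write $d_H(p,q)=\|\sqrt p-\sqrt q\|_{L^2}\le\sqrt2$, $\gamma=N(0,I_d)$, $B_r=\{|z|\le r\}$ and $\gamma_r=\gamma(\cdot\mid B_r)$. Derivatives are measured in the operator norm, which equals $\sup_{|h|=1}|D^jf[h,\dots,h]|$ by symmetry. The letters $c,C$ denote positive absolute constants.

For $\tau r\le\frac12$ and $0<\delta\le\frac12$, the class $\mathcal C(\tau,r,\delta)$ consists of the targets satisfying two conditions.

* **(H1)** The sets $U_k=S_k(B_r)$ are disjoint, $R_k\in C^3(B_r)$, and $\|D^3R_k\|\le\tau$ on $B_r$.
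* **(H2)** Outside $U=\bigcup_kU_k$ we have $e^{-V(x)}\le\sum_k\exp(-V(x_k)-\delta|S_k^{-1}x|^2)$.

Our tail term is
$$\eta=\eta(r)=4\delta^{-d/2}e^{-\delta r^2/4}.$$

Assumptions 1 and 3 of [1], with parameters $\rho,M,\mathsf R,q$, give (H1) and (H2) for $V=nI_n$ with
$$\tau=6\mu/\sqrt n,\qquad \mu=M/\rho^3,\qquad r^2=\mathsf R\,n^{1-2q},$$
after replacing $\delta$ by $\min(\delta,\frac12)$.

**Several modes.** The best bound we know is [1, Theorem 3.2]. For certain radii with $\tau r^3\le6$, it states
$$d_H(\pi,\mathcal L)\le\tfrac{13}{6}\tau d^{3/2}+2^{d/2+2}\big(K+1+(2\delta)^{-d/2}\big)e^{-\delta r^2/4}.\tag{1}$$
Estimating the weights of known modes in high dimension is highlighted as a challenge in [10]. A reweighting method is proposed in [11].

**One mode.** The total variation error is $O(d/\sqrt n)$, by Kasprzak, Giordano and Broderick [2] and Katsevich [3]. Katsevich and Spokoiny [4] give an effective-dimension version, and Katsevich [5] shows that the order is optimal.

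More derivatives allow better non-Gaussian approximations. Four derivatives give $d^{3/2}/n$, up to logarithms and model-dependent terms [6], and $2L+2$ derivatives give $d^{L+1}/n^L$ [7]. These two results need more smoothness than (H1) provides.

For well-conditioned log-concave targets, the normalising constant can be estimated with $\widetilde O(d^{4/3})$ queries and needs $d^{1-o(1)}$ [8]. Sampling such targets needs only $d^{o(1)}$ queries [9].

## 2. New results

**Theorem 1 (Gaussian mixtures).** Let $\pi\in\mathcal C(\tau,r,\delta)$. Put $\kappa=(1-\tau r)^{-3/2}$ and $\sigma=\frac12\kappa\tau\sqrt{d(d+2)}$.

(a) The Laplace mixture satisfies
$$d_H(\pi,\mathcal L)\le\frac{\kappa\tau}{12}\sqrt{d(d+2)(d+4)}+\eta .$$

(b) With $b_k=E_{\gamma_r}R_k$,
$$d_H(\pi,\mathcal L^b)\le\frac\sigma2+\frac{\sigma^2}8+\eta .$$
Let $\hat b_k$ be the average of $R_k$ at $m\ge1$ independent draws from $\gamma_r$. Then $(E\,d_H^2(\pi,\mathcal L^{\hat b}))^{1/2}$ obeys the same bound with $\sigma/\sqrt{2m}$ added.

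(c) If also $\|D^4R_k\|\le\tau_4$ on $B_r$, the original weights suffice:
$$d_H(\pi,\mathcal L)\le\frac\sigma2+\frac{\sigma^2}8+\frac{\tau_4\,d(d+2)}{48}+\eta .$$

None of these bounds depends on $K$. Part (a) implies (1). Indeed, if the right side of (1) is below $\sqrt2$, then $r^2>8\log12$. Hence $\tau r\le6/r^2<0.31$, and the first term in (a) is below $0.57\,\tau d^{3/2}$. Also, $\eta$ is smaller than the second term of (1).

**Theorem 2 (all $n\gtrsim d$).** Let $\pi\in\mathcal C(\tau,r,\delta)$ with $\delta\le\frac25$ and $\tau r\le c$. For every integer $m\ge1$ there is an explicit random $K$-component mixture $\hat\pi_m$ with
$$\big(E\,d_H^2(\pi,\hat\pi_m)\big)^{1/2}\le\frac{C\tau r^2}{\sqrt m}+2\eta(r/2).$$
Its weights cost at most $Cm$ evaluations of $(V,\nabla V)$ per mode. Each draw from it then costs at most $C\sqrt m\log(2m)$ evaluations.

On $B_r$ we have $|R_k|\le|z|^2/12$. So for $\delta\le\frac25$, conditions (H1) and (H2) persist when $r$ is decreased. If $r^2\ge C_\delta d$, we may therefore take $r^2=C_\delta d$, and Theorem 2 gives the error $C'_\delta\,\tau d/\sqrt m+e^{-d}$.

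**Theorem 3 (optimality).** Consider $\mathcal C(\tau,r,\frac14)$ with $r\ge\sqrt d$.

(a) Fix $d$. Let $\tau\to0$ with $\tau r\to0$ and $r^2/\log(1/\tau)\to\infty$, as happens in [1, Theorem 3.2] when $n\to\infty$. Then
$$\sup_{\pi\in\mathcal C}d_H(\pi,\mathcal L)=(1+o(1))\,\frac\tau{12}\sqrt{d(d+2)(d+4)},$$
and two modes suffice to attain this. There are also unimodal targets with $d_H(\pi,\mathcal L)\ge(1-o(1))\,\tau(d-2)/4$. Hence the leading constant in Theorem 1(b),(c) is optimal as $d\to\infty$.

In (b)–(d) the target is smooth, has exactly two local minima, and has $H_1=H_2=I$. Let $\mathsf H$ be the half-space of points closer to $x_1$ than to $x_2$. An algorithm is given $x_k,V(x_k),H_k$ and makes at most $m\ge1$ adaptive queries. For each algorithm of the stated kind, the inequality holds for some target.

(b) Suppose the algorithm is deterministic, each query returns $V$ and all its derivatives, and $2m\le e^{cd}$. Then its output $\hat p$ satisfies
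$$|\hat p-\pi(\mathsf H)|\ge c\min\{1,\ \tau d^{3/2}/\log^2(2m)\}.$$

(c) Suppose the algorithm is randomised, each query returns $(V,\nabla V)$, and $m\le cd$. Then
$$E|\hat p-\pi(\mathsf H)|\ge c\min\{1,\ \tau d/\sqrt m\}.$$

(d) Suppose an algorithm as in (c) outputs a point $X$, and $m\le c\tau^2d^2$. Then $d_{TV}(\operatorname{Law}X,\pi)\ge0.45$.

Since $|\hat\pi(\mathsf H)-\pi(\mathsf H)|\le d_{TV}\le d_H$, parts (b) and (c) apply to the Hellinger error of every approximation whose mode masses are fixed after $m$ queries.

**Corollary 4.** On $\mathcal C(\tau,16\sqrt d,\frac14)$, with $K=2$ and $C/d\le\tau\le c/\sqrt d$, one sample with Hellinger error at most $0.4$ takes
$$\Theta(\tau^2d^2)=\Theta(\mu^2d^2/n)$$
evaluations of $(V,\nabla V)$ in the worst case.

*Proof.* Here $2\eta(r/2)\le e^{-d}<0.37$. The upper bound follows from Theorem 2 and convexity of $d_H^2$. The lower bound is Theorem 3(d). ∎

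In the notation of [1], omitting tails and the factor $\kappa$, the results are as follows.

| Approximation | Extra evaluations per mode | Hellinger error |
|---|---|---|
| $\mathcal L$, bound of [1] | 0 | $13\mu d^{3/2}/\sqrt n$ |
| $\mathcal L$, sharp bound | 0 | $\frac12\mu\sqrt{d(d+2)(d+4)/n}$ |
| $\mathcal L$, if $\tau_4=O(1/n)$ | 0 | $\frac32\mu\sqrt{d(d+2)/n}+O(d^2/n)$ |
| Reweighted $\mathcal L^{\hat b}$ | 1 | $O(\mu d/\sqrt n)$ |
| $\hat\pi_m$ | $O(m)$ | $O(\mu d/\sqrt{nm})$ |

The tails are small only when $r\gtrsim\sqrt d$. The radii allowed in (1) are smaller than this when $n\ll d^3$, which is why we allow every $r\le1/(2\tau)$.

**Tools and credit.** We use $d_H^2\le\mathrm{KL}$, and data processing and joint convexity for both quantities. We also use three standard inequalities.

* *Brascamp–Lieb* [18]: if $\nu\propto e^{-W}$ on a convex set and $\nabla^2W\succeq\lambda I$, then $\operatorname{Var}_\nu f\le\lambda^{-1}E_\nu|\nabla f|^2$.
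* *Gaussian concentration:* $\log Ee^{f-Ef}\le\operatorname{Lip}(f)^2/2$ for a function $f$ of a standard Gaussian vector.
* *Hoeffding's lemma:* $\log Ee^{X-EX}\le\omega^2/8$ if $X$ lies in an interval of length $\omega$.

The use of local log-concavity in Laplace bounds comes from [2, 3]. The weights in Theorem 1(b) are the usual variational weights. Section 4 combines path sampling [12], a split Hamiltonian integrator [14], and multilevel Monte Carlo [13], which [8] applied to normalising constants. Section 5 uses fooling functions as in [17], the conditioning argument of [15], and the hardness of trace estimation (compare [16]).

## 3. Proof of Theorem 1

**Lemma 5.** If $G$ is bounded and $p_t\propto e^{-tG}p_0$, then
$$d_H(p_0,p_1)\le\tfrac12\int_0^1(\operatorname{Var}_{p_t}G)^{1/2}\,dt .$$

*Proof.* Integrate $\partial_t\sqrt{p_t}=-\frac12(G-E_{p_t}G)\sqrt{p_t}$ in $L^2$. ∎

**Lemma 6.** Suppose $\varepsilon_k=\hat b_k-b_k$ satisfies $E\varepsilon_k\le\alpha$ and $\log Ee^{-\varepsilon_k}\le\beta$ for all $k$. Then $E\,d_H^2(w^b,w^{\hat b})\le\alpha+\beta$.

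*Proof.* We have $\mathrm{KL}(w^b\|w^{\hat b})=\sum_kw_k^b\varepsilon_k+\log\sum_kw^b_ke^{-\varepsilon_k}$. Apply Jensen's inequality. ∎

Taylor's formula gives, on $B_r$,
$$|R_k|\le\tfrac\tau6|z|^3\le\tfrac1{12}|z|^2,\qquad|\nabla R_k|\le\tfrac\tau2|z|^2,\qquad\|\nabla^2R_k\|\le\tau|z|.\tag{2}$$
On $\{1,\dots,K\}\times B_r$ define the probability measures
$$P^b(k,dz)=w_k^b\,\gamma_r(dz),\qquad P^*(k,dz)\propto e^{-R_k(z)}P^0(k,dz).$$
The injective map $(k,z)\mapsto S_kz$ sends $P^*$ to $\pi(\cdot\mid U)$.

**Lemma 7.** If $\eta\le2$, then $d_H(\pi,\pi(\cdot\mid U))+d_H(\gamma,\gamma_r)\le\eta$. Consequently, for every $b$,
$$|d_H(\pi,\mathcal L^b)-d_H(P^*,P^b)|\le\eta .$$

*Proof.* Put $\theta=\delta^{-d/2}e^{-\delta r^2/2}\le\eta^2/16\le\frac14$. Splitting the exponent in half gives
$$(2\pi)^{-d/2}\int_{|z|>r}e^{-\delta|z|^2}dz\le\theta .$$
In particular $\gamma(B_r^c)\le\theta$.

Let $\widetilde Z=(2\pi)^{d/2}\sum_ke^{-V(x_k)}(\det H_k)^{-1/2}$. By (H2), $\int_{U^c}e^{-V}\le\theta\widetilde Z$. By (2) and Jensen's inequality,
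$$\int_Ue^{-V}\ge\widetilde Z\,\gamma(B_r)\min_kE_{\gamma_r}e^{-R_k}\ge\tfrac12e^{-d/12}\widetilde Z .$$
Thus $\pi(U^c)\le2e^{d/12}\theta$.

For any probability measure $p$ and event $A$, we have $d_H^2(p,p(\cdot\mid A))=2-2\sqrt{p(A)}\le2p(A^c)$. So the sum in the lemma is at most
$$(2e^{d/24}+\sqrt2)\sqrt\theta\le4\delta^{-d/4}\sqrt\theta=\eta .$$
The second claim follows from the triangle inequality and convexity. ∎

We may assume $\eta\le2$, since otherwise the theorem is trivial. Put $\lambda=1-\tau r$. For $t\in[0,1]$ let $E_{k,t}$ be expectation under the density proportional to $e^{-W}$ on $B_r$, where $W=\frac12|z|^2+tR_k$. By (2), $\nabla^2W\succeq\lambda I$ and $z\cdot\nabla W\ge\lambda|z|^2$.

The vector field $|z|^{2j}z\,e^{-W}$ has nonnegative outward flux through $\partial B_r$. The divergence theorem therefore gives
$$\lambda\,E_{k,t}|z|^{2j+2}\le(d+2j)\,E_{k,t}|z|^{2j}.\tag{3}$$
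Combining (2), (3) and Brascamp–Lieb,
$$E_{k,t}R_k^2\le\frac{\kappa^2\tau^2}{36}\,d(d+2)(d+4),\qquad \operatorname{Var}_{k,t}R_k\le\frac{\tau^2}{4\lambda}E_{k,t}|z|^4\le\sigma^2.\tag{4}$$

**(a)** Apply Lemma 5 with $p_0=P^0$ and $G(k,z)=R_k(z)$, so that $p_1=P^*$. Conditional expectation given $k$ under $p_t$ is $E_{k,t}$. Hence $\operatorname{Var}_{p_t}G\le\max_kE_{k,t}R_k^2$. Now use (4) and Lemma 7.

**(b)** Take $p_0=P^b$ and $G(k,z)=R_k(z)-b_k$. Again $p_1=P^*$. Let
$$\Lambda_k(t)=\log E_{\gamma_r}e^{-t(R_k-b_k)}.$$
Then $\Lambda_k(0)=\Lambda_k'(0)=0$, and (4) gives $0\le\Lambda_k''\le\sigma^2$ on $[0,1]$.

Given $k$, the variable $G$ has variance at most $\sigma^2$ and mean $-\Lambda_k'(t)\in[-t\sigma^2,0]$ under $p_t$. Thus
$$\operatorname{Var}_{p_t}G\le\sigma^2+t^2\sigma^4/4\le(\sigma+t\sigma^2/2)^2 .$$
Lemmas 5 and 7 give the first claim. For the second, $E\varepsilon_k=0$ and $\log Ee^{-\varepsilon_k}=m\Lambda_k(1/m)\le\sigma^2/(2m)$. Apply Lemma 6 and the triangle inequality.

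**(c)** The cubic Taylor term of $R_k$ is odd, so
$$|b_k|\le\tau_4E_{\gamma_r}|z|^4/24\le\tau_4\,d(d+2)/24 .$$
Lemma 5 gives $d_H(w^0,w^b)\le\frac12\max_k|b_k|$. Combine this with (b). ∎

**Remark (effective dimension).** As in [4], let $0\prec\mathsf D\preceq I$. Replace $B_r$ by $\{|\mathsf Dz|\le r\}$ and assume $|D^3R_k[h,h,h]|\le\tau|\mathsf Dh|^3$ there. The field $|\mathsf Dz|^{2j}\mathsf D^2z\,e^{-W}$ gives (3) for $|\mathsf Dz|$, with $\operatorname{tr}\mathsf D^2$ in place of $d$. So (a) and (b) hold with $\operatorname{tr}\mathsf D^2$ in place of $d$, and with $\sqrt{2\pi(U^c)}+\sqrt{2\gamma(|\mathsf Dz|>r)}$ in place of $\eta$.

## 4. Proof of Theorem 2

We estimate the logarithm of each mode's mass by a multilevel scheme. The key step is to bound the Lipschitz constant of each level difference as a function of its Gaussian input.

### 4.1 Reduction

Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Set $F_k(z)=\chi(|z|/r)R_k(z)$, extended by zero. By (2) and Leibniz' rule, there is an absolute constant $C_0$ such that $a=C_0\tau r^2$ satisfies
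$$|\nabla F_k|\le a,\qquad\|\nabla^2F_k\|\le a/r,\qquad\|D^3F_k\|\le a/r^2\quad\text{on }\mathbb R^d.\tag{5}$$
Choose $c$ so that $a\le r/10$. We may assume $a^2\le m$ and $\eta(r/2)\le1$, since otherwise the error bound is trivial. The second assumption implies $r^2\ge d$.

Let $\nu_{k,t}\propto e^{-tF_k}\gamma$, and in this section put
$$b_k=-\log E_\gamma e^{-F_k}=\int_0^1E_{\nu_{k,t}}F_k\,dt,\qquad \pi^*=\sum_kw_k^b\,(S_k)_\#\nu_{k,1}.$$

Conditioning $w_k^b\,\nu_{k,1}(dz)$ on $|z|\le r/2$ gives the measure $P^*$ for the radius $r/2$. Since $|F_k|\le|z|^2/20$, each $\nu_{k,1}$ belongs to $\mathcal C(a/r^2,r/2,\delta)$. Apply Lemma 7 at radius $r/2$, both to $\pi$ and to each $\nu_{k,1}$. The Hellinger distance caused by conditioning increases with the mass removed, so
$$d_H(\pi,\pi^*)\le2\eta(r/2).\tag{6}$$
We now fix $k$ and drop it from the notation.

### 4.2 One Hamiltonian step

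Let $\mathcal G_\infty=[0,\pi/2]$ and $Q_s^\infty f=\int_0^s\sin(s-u)f(u)\,du$. For finite $N$ let $\mathcal G_N=\{j\pi/(2N):0\le j\le N\}$. For $s\in\mathcal G_N$ let $Q^N_sf$ be the trapezoidal approximation of $Q_s^\infty f$ on this grid.

For all $N\le\infty$ we have $|Q_s^Nf|\le2\sup_{\mathcal G_N}|f|$. The standard error bounds for the trapezoidal rule give
$$|(Q_s^N-Q_s^\infty)f|\le C\min\Big\{N^{-1}\Big(\sup|f|+\int|\dot f|\Big),\ N^{-2}\sup\big(|f|+|\dot f|+|\ddot f|\big)\Big\}.\tag{7}$$

For $x,\xi\in\mathbb R^d$ and $t\in[0,1]$, define $y^N$ on $\mathcal G_N$ by
$$y^N(s)=x\cos s+\xi\sin s-t\,Q_s^N[\nabla F(y^N)],\tag{8}$$
and put $\Phi_N(x,\xi,t)=y^N(\pi/2)$.

For finite $N$ this is an explicit recursion with $N$ gradient evaluations, because the kernel vanishes at $u=s$. For $N=\infty$ it is the Hamiltonian equation $\ddot y=-y-t\nabla F(y)$ with initial data $(x,\xi)$. That flow preserves $\nu_t\otimes\gamma$.

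We measure a direction $(x',\xi',t')$ by the norm $|x'|+|\xi'|+a|t'|$.

**Lemma 8.** For all $N\le\infty$ and all arguments:

1. $|\Phi_N-\xi|\le2a$, $\ \|D_x\Phi_N\|\le\frac14$, and $\|D\Phi_N\|\le3$.
2. $|\Phi_N-\Phi_\infty|\le Ca\min\{N^{-1},\ N^{-2}(1+(|x|^2+|\xi|^2)/r^2)\}$.
3. $\|D\Phi_N(\tilde x,\xi,t)-D\Phi_\infty(x,\xi,t)\|\le C(N^{-1}+|\tilde x-x|/r)$.

*Proof.* **1.** The first bound follows from (5) and (8). The derivative $J$ of $y^N$ in a unit direction solves
$$J(s)=x'\cos s+\xi'\sin s-Q_s^N\big[t\nabla^2F(y^N)J+t'\nabla F(y^N)\big].\tag{9}$$
Since $2a/r\le\frac15$, we get $\sup|J|\le\frac54(|x'|+|\xi'|+2a|t'|)\le3$. If $\xi'=0$ and $t'=0$, then $|J(\pi/2)|\le\frac15\cdot\frac54|x'|=\frac14|x'|$.

**2.** Write $y=y^\infty$. We first show
$$\int_0^{\pi/2}\mathbf 1_{B_r}(y)\,|\dot y|\,ds\le17r.\tag{10}$$
Let $y_0(s)=x\cos s+\xi\sin s$. Then $|y-y_0|\le2a$ and $|\dot y-\dot y_0|\le2a$. In particular, $y\in B_r$ implies $y_0\in B_{2r}$.

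Take an orthonormal basis of the span of $x$ and $\xi$. Each of the at most two coordinates of $y_0$ is a sinusoid, with at most two intervals of monotonicity on $[0,\pi/2]$. So the length of $y_0$ inside $B_{2r}$ is at most $2\cdot2\cdot4r=16r$. This proves (10).

Subtracting the equations (8) gives
$$\sup_{\mathcal G_N}|y^N-y|\le\tfrac54\sup_{s\in\mathcal G_N}|(Q^N_s-Q^\infty_s)f|,\qquad f=\nabla F(y).$$
Since $F$ is supported in $B_r$, (5) and (10) give $\sup|f|+\int|\dot f|\le Ca$. Moreover,
$$|\dot f|\le\frac ar|\dot y|,\qquad|\ddot f|\le\frac a{r^2}|\dot y|^2+\frac ar|\ddot y|,\qquad |\dot y|,|\ddot y|\le|x|+|\xi|+r .$$
Now (7) proves the claim, uniformly on $\mathcal G_N$.

**3.** Let $\tilde y,\tilde J$ correspond to $(N,\tilde x)$, and let $y,J$ correspond to $(\infty,x)$, for the same unit direction. The estimates above give
$$\varrho:=\sup_{\mathcal G_N}|\tilde y-y|\le C(|\tilde x-x|+a/N).$$
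Put $f=t\nabla^2F(y)J+t'\nabla F(y)$. Then $|f|\le2$, so (9) gives $|\dot J|\le5$. By (5) and (10),
$$\int|\dot f|\le(3a/r^2+1/r)\cdot17r+C\le C.$$
Subtracting the equations (9) and using (7),
$$\sup_{\mathcal G_N}|\tilde J-J|\le\tfrac15\sup_{\mathcal G_N}|\tilde J-J|+2(3a/r^2+1/r)\varrho+C/N .$$
This proves the claim. ∎

### 4.3 Coupled chains

Let $L=\lceil\log_4m\rceil$, and let $\boldsymbol\xi=(\xi_0,\dots,\xi_L)$ consist of independent draws from $\gamma$. For $0\le\ell\le L$ set
$$X^\ell_\ell=\xi_\ell,\qquad X_j^\ell=\Phi_{2^\ell}(X^\ell_{j+1},\xi_j,t)\quad(j=\ell-1,\dots,0),\qquad X^\ell=X_0^\ell .$$
Define $\Delta_0(\boldsymbol\xi,t)=F(X^0)$, and $\Delta_\ell(\boldsymbol\xi,t)=F(X^\ell)-F(X^{\ell-1})$ for $\ell\ge1$.

**Lemma 9.**

1. The Wasserstein distance satisfies $W_2(\operatorname{Law}X^\ell,\nu_t)\le Ca\,4^{-\ell}$.
2. $\Delta_\ell$ is $Ca\,2^{-\ell}$-Lipschitz in $\boldsymbol\xi$ and $Ca^2\,2^{-\ell}$-Lipschitz in $t$.

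*Proof.* **1.** Draw $Y_{\ell+1}\sim\nu_t$ independently of $\boldsymbol\xi$, and set $Y_j=\Phi_\infty(Y_{j+1},\xi_j,t)$. Every $Y_j$ has law $\nu_t$, and $|X^\ell_\ell-Y_\ell|\le2a$.

The argument for (3), applied on $\mathbb R^d$, bounds the fourth moments of $\nu_t$ and $\gamma$ by $Cd^2\le Cr^4$. So Lemma 8 gives
$$\|X_j^\ell-Y_j\|_{L^2}\le\tfrac14\|X^\ell_{j+1}-Y_{j+1}\|_{L^2}+Ca\,4^{-\ell}.$$
Iterating proves the claim.

**2.** Now start the exact chain at $Y_L=\xi_L$ instead. The first-order bound in Lemma 8(2) gives, for every input and every $j\le\ell$,
$$|X_j^\ell-Y_j|\le Ca\,(2^{-\ell}+4^{j-\ell}).$$
Differentiate in a direction with $\max_j|\xi_j'|+a|t'|\le1$. Lemma 8(1) gives $|Y_j'|\le\frac14|Y'_{j+1}|+3$, hence $|Y_j'|\le4$.

Put $u_j=|(X^\ell_j)'-Y_j'|$. Then $u_\ell\le5$, and Lemma 8(1),(3) give
$$u_j\le\tfrac14u_{j+1}+C(2^{-\ell}+4^{j-\ell}).$$
Hence $u_0\le C(2^{-\ell}+(\ell+1)4^{-\ell})\le C2^{-\ell}$. By (5),
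$$\big|(F(X^\ell)-F(Y_0))'\big|\le au_0+4\,\frac ar\,|X^\ell-Y_0|\le Ca\,2^{-\ell}.$$
For $\ell\ge1$, apply this at levels $\ell$ and $\ell-1$ and use the triangle inequality. For $\ell=0$ we have $\Delta_0=F(\xi_0)$, and the claim follows from (5). ∎

### 4.4 The weights

Let $m_\ell=\lceil m\,2^{-4\ell/3}\rceil$ and define
$$\hat b=\sum_{\ell=0}^L\frac1{m_\ell}\sum_{i=1}^{m_\ell}\Delta_\ell(\boldsymbol\xi^{\ell,i},t^{\ell,i}).$$
Here each $\boldsymbol\xi^{\ell,i}$ is a copy of $\boldsymbol\xi$, each $t^{\ell,i}$ is uniform on $[(i-1)/m_\ell,\,i/m_\ell]$, and all are independent. The number of evaluations is at most
$$C\sum_{\ell\le L}m_\ell(\ell+1)2^\ell\le Cm+C(L+1)2^L\le Cm .$$

The expectations telescope to $E\hat b=\int_0^1EF(X^L)\,dt$. By Lemma 9(1),
$$|E\hat b-b|\le Ca^24^{-L}\le Ca^2/m .$$

Let $g_\ell(t)=E\Delta_\ell(\boldsymbol\xi,t)$, and let $\omega_\ell$ be its largest oscillation on an interval of length $1/m_\ell$. The function $g_0$ is constant. For $\ell\ge1$, the two parts of Lemma 9 give $\omega_\ell\le Ca^24^{-\ell}$ and $\omega_\ell\le Ca^22^{-\ell}/m_\ell$. Multiplying them,
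$$\omega_\ell^2\le Ca^4\,8^{-\ell}/m_\ell .$$

Apply Gaussian concentration to each summand conditionally on $t^{\ell,i}$, and then Hoeffding's lemma to $g_\ell(t^{\ell,i})$. By independence,
$$\log Ee^{-(\hat b-E\hat b)}\le C\sum_\ell\frac{a^24^{-\ell}+\omega_\ell^2}{m_\ell}\le C\sum_\ell\Big(\frac{a^2}m2^{-2\ell/3}+\frac{a^4}{m^2}2^{-\ell/3}\Big)\le\frac{Ca^2}m .$$
The last step uses $a^2\le m$. Doing this for each mode and applying Lemma 6 gives
$$E\,d_H^2(w^b,w^{\hat b})\le Ca^2/m.\tag{11}$$

### 4.5 The components

Take $t=1$ and $\vartheta=2^{-L}$. Let $q$ be the law of $X^L\cos\vartheta+\zeta\sin\vartheta$, where $\zeta\sim\gamma$ is independent. A draw from $q$ costs $L2^L\le C\sqrt m\log(2m)$ evaluations.

Let $q'$ be the law of $Y\cos\vartheta+\zeta\sin\vartheta$ with $Y\sim\nu_1$. By convexity of KL and Lemma 9(1),
$$d_H^2(q,q')\le\frac{W_2^2(\operatorname{Law}X^L,\nu_1)}{2\tan^2\vartheta}\le\frac{Ca^2}m .$$

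The rotated pair $(Y\cos s+\zeta\sin s,\ \zeta\cos s-Y\sin s)$ has density $p_s(u,v)=e^{b-F(u\cos s-v\sin s)}$ with respect to $\gamma\otimes\gamma$. Therefore
$$\|\partial_s\sqrt{p_s}\|^2_{L^2}=\tfrac14E(\nabla F(Y)\cdot\zeta)^2\le a^2/4 .$$
Integrating over $s\in[0,\vartheta]$ and taking first marginals gives $d_H(q',\nu_1)\le a\vartheta/2$. Thus $d_H(q,\nu_1)\le Ca/\sqrt m$.

Restore the index $k$ and set
$$\hat\pi_m=\sum_kw_k^{\hat b}\,(S_k)_\#q_k .$$
The last bound, (6), (11) and convexity prove Theorem 2. ∎

## 5. Proof of Theorem 3

### 5.1 Building bimodal targets

Call a smooth function $R$ on $\mathbb R^d$ *admissible* if:

* $R$, $\nabla R$ and $\nabla^2R$ vanish at $0$;
* $\|\nabla^2R\|\le\frac12$ everywhere;
* $\|D^3R\|\le\tau$ on $B_r$.

Put $\mathcal F(R)=-\log E_\gamma e^{-R}$.

Fix a smooth even function $\phi$ with $\phi(u)=|u|/2$ for $|u|\ge1$ and $\phi''>0$ on $(-1,1)$. A mollification of $|u|/2$ will do. Given $v\in\mathbb R$ and $T>0$, set $x_1=-Te_1$, $x_2=Te_1$, $v_1=0$, $v_2=v$, and
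$$V_k(x)=v_k+\tfrac12|x-x_k|^2+R_k(x-x_k),\qquad V=\tfrac12(V_1+V_2)-\phi(V_1-V_2).$$

**Lemma 10.** Let $T$ be large in terms of $r$ and $v$. For all admissible $R_1,R_2$, the potential $V$ has exactly the local minima $x_1,x_2$. It defines a target in $\mathcal C(\tau,r,\frac14)$ with remainders $R_1,R_2$ on $B_r$. As $T\to\infty$, uniformly in $R_1,R_2$,
$$\pi(\mathsf H)\to\big(1+e^{\mathcal F(R_1)-\mathcal F(R_2)-v}\big)^{-1}.$$

*Proof.* We have
$$\tfrac14|x-x_k|^2\le V_k-v_k\le\tfrac34|x-x_k|^2,\qquad\tfrac12|x-x_k|\le|\nabla V_k|\le\tfrac32|x-x_k|.$$
So $V=V_k$ on $x_k+B_{T/2}$ for large $T$. Since $\phi(u)\le\log(2\cosh(u/2))$, we also have $e^{-V}\le e^{-V_1}+e^{-V_2}$. These facts give (H1), (H2) and the limit.

Next, $\nabla V=\alpha\nabla V_1+(1-\alpha)\nabla V_2$ with $\alpha=\frac12-\phi'(V_1-V_2)\in[0,1]$. At any critical point other than $x_1,x_2$ we have $0<\alpha<1$, and hence $|V_1-V_2|<1$.

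For large $T$, the distances of such a point to $x_1$ and $x_2$ are then within a factor $2$ of each other. The two gradients are antiparallel, have norms at least $T/4$, and these norms are within a factor $6$. So $\alpha\in[\frac17,\frac67]$, which gives $\phi''(V_1-V_2)\ge c$. The Hessian
$$\alpha\nabla^2V_1+(1-\alpha)\nabla^2V_2-\phi''(V_1-V_2)\,(\nabla V_1-\nabla V_2)^{\otimes2}$$
therefore has an eigenvalue at most $\frac32-cT^2<0$. ∎

After adding a constant to $V$, the function $I_n(x)=V(\rho\sqrt n\,x)/n$ puts these examples in the form used in [1].

### 5.2 Part (a)

Let $\varphi(z)=(\tau^2+|z|^2)^{3/2}-\tau^3-\frac32\tau|z|^2$. Along a unit-speed line, its first term has the form $(\beta^2+s^2)^{3/2}$. The third derivative of this is $9u-3u^3$, where $u=s/\sqrt{\beta^2+s^2}\in[-1,1]$. Hence $\|D^3\varphi\|\le6$.

Take $v=0$ and
$$R_1=-R_2=\tfrac\tau6\,\chi\big(|z|/(2r)\big)\,\varphi .$$
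These functions are admissible once $\tau r$ is small. Since $\eta=o(\tau)$, Lemma 7 gives $d_H(\pi,\mathcal L)=d_H(P^*,P^0)+o(\tau)$.

Pointwise, $R_k/\tau\to G=\pm|z|^3/6$, and the two signs have equal weight. By (2) and dominated convergence,
$$\tau^{-1}\Big(\sqrt{dP^*/dP^0}-1\Big)\to-\tfrac12(G-EG).$$
On $B_r$ the left side is bounded in absolute value by $C_d(1+|z|^3)e^{|z|^2/24}$. A second use of dominated convergence gives
$$\frac{d_H(\pi,\mathcal L)}\tau\to\tfrac12\sqrt{\operatorname{Var}G}=\tfrac1{12}\sqrt{d(d+2)(d+4)} .$$
Theorem 1(a) gives the matching upper bound.

For $K=1$, take $G=(3z_1|z|^2-4z_1^3)/6$ and $V=\frac12|z|^2+\tau\chi(|z|/(2r))G$. For unit $h$ we have $|D^3G[h,h,h]|=|3h_1-4h_1^3|\le1$. The same limit argument applies, and
$$\operatorname{Var}_\gamma G\ge(E_\gamma[z_1G])^2=(d-2)^2/4 .\qquad∎$$

### 5.3 Part (b)

Fix a smooth nondecreasing function $\psi$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $\Psi(z)=\psi(|z|/\sqrt d)$. Then $\|D^j\Psi\|\le Cd^{-j/2}$ for $j\le3$. Recall that $\tau\sqrt d\le\frac12$.

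Run the algorithm on the target with $R_1=R_2=0$, $v=0$ and $T$ large. Write its query points as $x_1+z_i$, for $i\le m$, and choose unit vectors $u_i$ with $z_i=|z_i|u_i$. Set $\beta=16\log(2m)$ and
$$g(z)=\frac1\beta\log\sum_{i=1}^m\exp\big(\beta\,u_i\cdot z/\sqrt d\big).$$
For unit $h$, the number $D^jg[h,\dots,h]$ equals $\beta^{j-1}d^{-j/2}$ times the $j$th cumulant of a variable with values in $[-1,1]$. So $\|D^jg\|\le C\beta^{j-1}d^{-j/2}$ for $1\le j\le3$.

Consequently, for a small absolute constant $c_1$, the function
$$R=-s\,\Psi\cdot(1-\psi(2g)),\qquad s=c_1\tau d^{3/2}/\beta^2,$$
is admissible.

For each $i$, either $|z_i|\le\sqrt d/4$ or $g(z_i)>\frac14$. In both cases $R$ vanishes to infinite order at $z_i$. The algorithm therefore returns the same answer when $R_1=R$.

We have $R\le0$ everywhere. Also $R=-s$ whenever $|z|\ge\sqrt d/2$ and $\max_iu_i\cdot z\le\sqrt d/16$, because then $g\le\frac18$. When $2m\le e^{cd}$, this event has $\gamma$-probability at least
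$$1-4/d-me^{-d/512}\ge\tfrac12 .$$
Jensen's inequality gives $\mathcal F(R)\le-s/2$. By Lemma 10, the values of $\pi(\mathsf H)$ for the two targets differ by at least $c\min(1,s)$. The algorithm errs by at least half of this on one of them. ∎

### 5.4 Parts (c) and (d)

For a symmetric matrix $A$, put
$$R_A(z)=\epsilon\,\Psi(z)\,z^\top Az,\qquad\epsilon=c_1\tau\sqrt d .$$
The derivatives of $\Psi$ are supported in $B_{\sqrt d/2}$. So for small $c_1$, $R_A$ is admissible whenever $\|A\|\le4$. We use $R_1=R_A$ and $R_2=0$. The data $x_k,V(x_k),H_k$ do not depend on $A$, and each query can be answered from one product $Az$.

**The mass depends on the trace.** Let $f(A)=\mathcal F(R_A)$ and $\nu_A\propto e^{-R_A}\gamma$, for $\|A\|\le4$. Then
$$\nabla f(A)=\epsilon\,E_{\nu_A}[\Psi\,zz^\top].$$
The measure $\nu_A$ is even, and its potential has Hessian between $\frac12I$ and $\frac32I$. Brascamp–Lieb gives $E_{\nu_A}zz^\top\preceq2I$. Integration by parts gives $E_{\nu_A}|z|^2\ge2d/3$. Since $\Psi|z|^2\ge|z|^2-d/4$,
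$$\|\nabla f\|_{HS}\le2\epsilon\sqrt d,\qquad\operatorname{tr}\nabla f\ge\epsilon d/3.\tag{12}$$
Extend $f$ from the convex set $\{\|A\|\le4\}$ to all symmetric matrices, keeping its Lipschitz constant.

Let $\Gamma$ be a symmetric Gaussian matrix with density proportional to $\exp(-d\|\Gamma\|_{HS}^2/4)$. It is standard that $\|\Gamma\|\to2$ in probability as $d\to\infty$. By (12) and the Gaussian Poincaré inequality, $\operatorname{Var}f(\Gamma)\le8\epsilon^2$. Set
$$\theta=\frac1{100\sqrt{dm}},\qquad A_\pm=\Gamma\pm\theta I,\qquad v=Ef(\Gamma),\qquad s=\frac{\epsilon\theta d}6=\frac{c_1\tau d}{600\sqrt m}.$$

Since $8\epsilon^2/s^2=Cm/d$ and $1\le m\le cd$, the event
$$\mathcal E=\{\|\Gamma\|\le3,\ |f(\Gamma)-v|\le s\}$$
has probability at least $0.99$ for small $c$. On $\mathcal E$, both $R_{A_\pm}$ are admissible, and (12) gives $\pm(f(A_\pm)-v)\ge s$. Let $\pi_\pm$ be the two targets. By Lemma 10, uniformly on $\mathcal E$ as $T\to\infty$,
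$$\pi_+(\mathsf H)\le\frac1{1+e^s}+o(1),\qquad\pi_-(\mathsf H)\ge\frac{e^s}{1+e^s}-o(1).\tag{13}$$

**The queries cannot detect the sign.** The formula for $V$ defines an oracle for every $A$, and we stop the algorithm after $m$ queries. Condition on its internal randomness and reveal the products $Az$. By Gram–Schmidt, we may assume that the query vectors $u_1,\dots,u_m$ are orthonormal.

Let $P$ be the projection onto $\{u_1,\dots,u_{i-1}\}^\perp$. The first $i-1$ answers reveal exactly $A-PAP$, which is orthogonal to $PAP$ in the Hilbert–Schmidt inner product. Because $\Gamma$ is an isotropic Gaussian, induction on $i$ shows that $PAP$ is conditionally distributed as $P\Gamma'P\pm\theta P$, with $\Gamma'$ an independent copy of $\Gamma$.

The new information in the $i$th answer is thus
$$PAu_i\sim N\big(\pm\theta u_i,\ (P+u_iu_i^\top)/d\big).$$
The KL divergence between these two laws is $\theta^2d$. By the chain rule, the two transcripts have divergence at most $m\theta^2d=10^{-4}$. By Pinsker's inequality, their total variation distance is at most $0.01$.

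**Conclusion.** Call the output *wrong* if $\hat p>\frac12$ under $A_+$, or if $\hat p\le\frac12$ under $A_-$. The two probabilities of being wrong sum to at least $0.99$. So for one sign, the output is wrong and $\mathcal E$ holds with probability at least $0.48$.

Hence there is a fixed matrix $\Gamma$ in $\mathcal E$ for which the output is wrong with probability at least $0.48$. For this target, (13) gives
$$E|\hat p-\pi(\mathsf H)|\ge0.48\big(\tfrac12\tanh(s/2)-o(1)\big)\ge c\min(1,s)$$
when $T$ is large. This proves (c).

For (d), take $\hat p=\mathbf 1_{\mathsf H}(X)$. The condition $m\le c\tau^2d^2$ implies both $m\le cd$ and $s\ge5$. Then, with probability at least $0.48$, the point $X$ lies in a half-space of $\pi$-mass at most $0.01$. ∎
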